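\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oi}{O(\delta^\infty)}

\title{H\"ormander's theorem for the joint law of a diffusion\\ and its running maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a diffusion $X$ whose smooth coefficients satisfy H\"ormander's condition, and the running maximum $M$ of one of its components. We prove that, away from the starting level and from the diagonal, $(M_t,X_t)$ has a density which is smooth in time and space and H\"older continuous in the level, of every order less than $1/(w-1)$. Here $w$ is the weight of the Lie brackets needed to cross the level sets. For every $w\ge3$, no order larger than $1/(w-1)$ is possible in general. In particular, the maximum of a hypoelliptic diffusion need not have a differentiable density. When $w=1$ the density is smooth up to the diagonal. In all cases the law is the only nonnegative solution of a Fokker--Planck equation, whose boundary term we identify.
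\end{abstract}

\noindent\emph{Keywords:} Running maximum, hypoelliptic diffusion, characteristic boundary, joint density, Fokker--Planck equation.

\noindent\emph{2020 Mathematics Subject Classification:} 60J60; 60G70, 60H10, 35H10.

\section{Introduction}

This paper determines how regular the law of $V_t=(M_t,X_t)$ is, when $X$ is a possibly degenerate diffusion in $\R^d$ and $M$ is the running maximum of $X^1$. Coutin and Pontier \cite{CP19} showed that $V_t$ has a density $p_V$ when $X$ is uniformly elliptic. In \cite{CP23} they derived a Fokker--Planck equation for $p_V$, assuming that $p_V$ is regular near the diagonal $\{m=x^1\}$. They checked this assumption for $d=1$ and for the identity diffusion matrix, and asked about non-constant matrices, with barrier options under stochastic volatility in mind. Uniqueness, among possibly signed solutions, was then proved in \cite{CHP} for the identity matrix.

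For $X_t$ alone, the natural assumption is H\"ormander's bracket condition \cite{Hor67}, which gives a smooth density. We show that, for the pair $V_t$, the same condition gives a H\"older continuous density and in general nothing more. We also find the critical exponent. The Fokker--Planck equation then holds with no regularity assumption on the law, provided that a new term is added on the diagonal.

Most of the literature relies on Malliavin calculus. A maximum has in general only one Malliavin derivative. This is enough for absolute continuity \cite{NV,CP19}; see \cite{NS} for recent results with jumps. Smoothness needs more structure. The local criterion of Florit and Nualart \cite{FN} was designed for this purpose, and Hayashi and Kohatsu-Higa \cite{HK} obtained smooth densities for diffusions whose diffusion vector fields commute; see also \cite{Nak}. The path-dependent H\"ormander theorem of \cite{ORS} does not cover the supremum. In dimension one, the parametrix method gives density estimates for elliptic equations, even when the coefficients depend on $M$ \cite{FL}.

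From the analytic side, $\PP(M_t\le m,X_t\in dx)$ is a Dirichlet heat kernel, and $p_V$ is its derivative with respect to the domain. On a fixed domain, regularity up to a non-characteristic boundary is classical \cite{KN,Der,BKS,Cat}. It can fail at characteristic points, where all the diffusion fields are tangent to the boundary \cite{Jer}. Such points occur in simple models, for instance when a volatility vanishes, or when $X^1$ is the position of a particle whose velocity carries the noise. We know of no earlier general result on the continuity of the density of $M_t$ that allows them.

Let $W$ be a $k$-dimensional Brownian motion and let $X$ solve
\begin{equation}\label{sde}
dX_t=B(X_t)\,dt+\sum_{j=1}^kA_j(X_t)\,dW^j_t,\qquad X_0=x_0\in\R^d .
\end{equation}
Except in Corollary \ref{cor}, the vector fields $B,A_1,\dots,A_k$ belong to $C_b^\infty$, the space of smooth maps that are bounded together with each of their derivatives.

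Section \ref{s:main} states the results. The H\"older estimate is proved in Section \ref{s:proof}. Its main ingredient is a bound on the probability that the maximum is almost attained a second time, and it uses no boundary regularity. Section \ref{s:sharp} shows that the exponent is optimal, Section \ref{s:nc} treats the non-characteristic case, and Section \ref{s:pde} deals with the equation. The results quoted from the literature are gathered in the Appendix.

\section{Main results and notation}\label{s:main}

\subsection{Notation}

We identify vector fields with first order operators. Put $\Sigma=\sum_jA_jA_j^t$ and $A_0=B-\frac12\sum_j(DA_j)A_j$. The generator of $X$ is
\[
\LL=\sum_iB^i\partial_{i}+\frac12\sum_{i,j}\Sigma^{ij}\partial^2_{ij}=A_0+\frac12\sum_{j=1}^kA_j^2 ,
\]
its formal adjoint is $\LL^*$, and its semigroup is $(P_t)$. We write $x=(x^1,\tilde x)$. For a nonempty word $\nu=(\nu_1,\dots,\nu_n)$ in the letters $0,\dots,k$, always different from the one-letter word $(0)$, set
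\[
A_{[\nu]}=[\dots[A_{\nu_1},A_{\nu_2}],\dots,A_{\nu_n}],\qquad \|\nu\|=n+\#\{i:\nu_i=0\}.
\]
We call $\|\nu\|$ the weight of $\nu$. Our assumption is the uniform parabolic H\"ormander condition.

\begin{hyp}\label{H}
There are $w_0\ge1$ and $c>0$ such that $\sum_{\|\nu\|\le w_0}\langle A_{[\nu]}(x),v\rangle^2\ge c|v|^2$ for all $x,v\in\R^d$.
\end{hyp}

It costs nothing to replace $x^1$ by a smooth function $f$ with $\nabla f\in C_b^\infty$, so we let
\[
M_t=\max_{0\le s\le t}f(X_s),\qquad V_t=(M_t,X_t).
\]
The \emph{type} of $f$ on an open interval $J$ is the smallest integer $w$ such that
\begin{equation}\label{type}
\inf_{x\in f^{-1}(J)}\ \sum_{\|\nu\|\le w}\big(A_{[\nu]}f(x)\big)^2>0 .
\end{equation}
Under Hypothesis \ref{H}, the type is finite exactly when $|\nabla f|$ is bounded below on $f^{-1}(J)$, and it is then at most $w_0$. In particular $f(x)=x^1$ always has finite type on $\R$. It has type $1$ when $\inf\Sigma^{11}>0$.

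\subsection{Main results}

\begin{thm}\label{main}
Assume Hypothesis \ref{H}. Let $w\ge2$ and let $f$ have type at most $w$ on $J$. For $t>0$, the law of $M_t$ has a density $p_M(m;t,x_0)$ on $\{m\in J,\ m>f(x_0)\}$, and the law of $V_t$ has a density $p_V(m,x;t,x_0)$ on
\[
\{(m,x):\ m\in J,\ m>f(x_0),\ m>f(x)\}.
\]
Both densities are $C^\infty$ in the variables other than $m$. They and all these derivatives are jointly continuous, and are H\"older continuous in $m$ of every order
\[
\alpha<\frac1{w-1},
\]
locally uniformly in all the variables.
\end{thm}

The two excluded sets may carry mass. For $dX^1=\sin X^2\,dt$, $dX^2=dW$ and $f=x^1$, the event $\{M_t=x_0^1\}$ has positive probability if $x^2_0=-\pi/2$, and so has $\{M_t=X_t^1\}$ if $x_0^2=\pi/2$.

When the sublevel sets of $f$ are compact, no boundedness or uniformity is needed.

\begin{cor}\label{cor}
Let $B,A_j,f$ be merely smooth, with $f(x)\to+\infty$ as $|x|\to\infty$, and put $M_t=\infty$ after explosion. Assume that the $A_{[\nu]}$ span $\R^d$ at every point. Let $m_0$ be a regular value of $f$. Choose $w\ge2$ such that, at each point of $\{f=m_0\}$, some $A_{[\nu]}f$ with $\|\nu\|\le w$ is nonzero. Then the conclusions of Theorem \ref{main} hold on a neighbourhood $J$ of $m_0$.
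\end{cor}

For example, the maximal energy of a Langevin particle in a smooth confining potential is covered, with $w=3$.

The exponent in Theorem \ref{main} cannot be raised.

\begin{thm}\label{sharp}
For every integer $w\ge3$ there are a diffusion \eqref{sde} in $\R^3$ and a starting point with $x_0^1<0$ such that:

(i) Hypothesis \ref{H} holds and $f(x)=x^1$ has type $w$ on $\R$;

(ii) at $m=0$, the density $p_M(m;1,x_0)$ is not H\"older continuous of any order $\alpha>1/(w-1)$;

(iii) the same is true of $m\mapsto\int g(x)p_V(m,x;1,x_0)\,dx$, for some $g\in C_c^\infty(\{x^1<0\})$.
\end{thm}

For $w=1$, the exponent $1/(w-1)$ should be read as $\infty$.

\begin{thm}\label{nc}
Assume Hypothesis \ref{H}, $f(x)=x^1$ and $\inf\Sigma^{11}>0$. Then $p_M$ is $C^\infty$ on $\{t>0,\ m>x_0^1\}$ and $p_V$ is $C^\infty$ on $\{t>0,\ m>x_0^1,\ m\ge x^1\}$, jointly in all their variables. Moreover $\partial_tp_V=\LL^*p_V$, and
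\begin{equation}\label{bc}
B^1p_V=\sum_{i=1}^d\partial_{i}(\Sigma^{1i}p_V)+\frac12\Sigma^{11}\partial_mp_V\qquad\text{on }\{m=x^1\}.
\end{equation}
\end{thm}

Condition \eqref{bc} was derived in \cite{CP23} on the assumption that $p_V$ is regular enough.

We turn to the equation in the general case, with $f(x)=x^1$. Let $\mu_t$ be the law of $V_t$, and define a measure $\lambda$ on $(0,\infty)\times\R^d$ by $\int\Psi\,d\lambda=\E\int_0^\infty\Psi(s,X_s)\,dM_s$. By It\^o's formula, for $F\in C_b^2(\R^{d+1})$ and $t\ge0$,
\begin{equation}\label{fp}
\mu_t(F)=F(x_0^1,x_0)+\int_0^t\mu_s(\LL F)\,ds+\int_{(0,t]\times\R^d}\partial_mF(x^1,x)\,\lambda(ds,dx).
\end{equation}

\begin{thm}\label{pde}
Assume Hypothesis \ref{H} and $f(x)=x^1$.

(i) The measure $\lambda$ is carried by $(0,\infty)\times\{x^1>x_0^1\}$. If $\Psi$ is continuous with compact support in this set, then
\begin{align}\label{flux}
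\int\Psi\,d\lambda={}&\frac12\lim_{r\downarrow0}\iint\Psi(s,x)\,\Sigma^{11}(x)\,p_V(x^1+r,x;s,x_0)\,dx\,ds\notag\\
&+\int_0^\infty\int_{\{m=x^1\}}\Psi(s,x)B^1(x)\,\mu_s(dm,dx)\,ds .
\end{align}

(ii) Let $(\mu'_t)_{t\ge0}$ be a weakly continuous family of finite nonnegative measures on $\{m\ge x^1\}$. Let $\lambda'$ be a nonnegative measure, finite on each $(0,t]\times\R^d$. If $(\mu',\lambda')$ satisfies \eqref{fp}, then $\mu'=\mu$ and $\lambda'=\lambda$.
\end{thm}

\begin{rem}\label{rem}
The last term of \eqref{flux} vanishes if $\Sigma^{11}>0$ almost everywhere. Under the assumptions of Theorem \ref{nc}, we therefore have $\lambda=\frac12\Sigma^{11}(x)p_V(x^1,x;s,x_0)\,dx\,ds$, and \eqref{fp} is the equation of \cite{CP23}. This answers the question raised there in the case of smooth coefficients. At the other extreme, if $\Sigma^{11}\equiv0$, the last term is the whole of $\lambda$.
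\end{rem}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Here is the plan. We bound the second differences in $m$ of the distribution function of $M_t$. To do so we freeze the noise and integrate by parts in the starting point $x$. The gradient of $x\mapsto M_t(x)$ is that of $f(X_s(x))$, evaluated at the time $s=\tau(x)$ of the maximum. Everything thus depends on the stability of $\tau$. If $\tau$ moves by $h$ when $x$ moves by $\eps$, the gradient changes by about $\sqrt h$, and the maximum is attained twice up to an error $\eta\approx\eps\sqrt h$. Such a near tie is unlikely when $\eta\ll h^{w/2}$, which gives $\sqrt h\lesssim\eps^{1/(w-1)}$. Interior hypoellipticity then removes the average over $x$.

Estimating a density through finite differences is an idea of \cite{DR}, in the line of \cite{FP}. Varying a finite-dimensional parameter while the remaining randomness is frozen is the principle of the stratification method \cite{DLS}.

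Fix $T>0$, $m_0\in J$ and a bounded open set $D$ with $\sup_Df<m_0$. Choose $b\in(0,1)$ such that $[m_0-4b,m_0+4b]\subset J$ and $f\le m_0-3b$ on $D$. Put
\[
J_0=[m_0-b,m_0+b],\qquad Y_s=f(X_s),\qquad M_{u,s}=\max_{[u,s]}Y,
\]
with $M_{u,s}=-\infty$ if $u>s$. Given $t\le T$, let $\tau$ be the first time at which $Y$ equals $M_t$.

A parameter $\delta\in(0,\frac12]$ is used throughout. The symbol $\Oi$ denotes a quantity bounded by $C_n\delta^n$ for every $n$. All constants may depend on the coefficients, on $f,T,m_0,b,D$ and on the exponents $\alpha,\gamma,\kappa$ below, but on nothing else. The two main steps are as follows.

\begin{pro}\label{tie}
Let $f(x)\le m_0-2b$ and $t,h\in(0,T]$. Let $I=(a',a]\subset J_0$ and $\eta>0$, with $|I|\le b/2$ and $\eta\le b/2$. Then
\begin{align}
\PP_x(M_t\in I)&\le C\delta^{-w-2}|I|+\Oi,\label{one}\\
\PP_x(M_t\in I,\ M_{\tau+h,t}>M_t-\eta)&\le C\delta^{-w-2}|I|\,\frac{\eta}{h^{w/2}}+\frac{\Oi}{h}.\label{two}
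\end{align}
\end{pro}

\begin{pro}\label{second}
Let $0<\alpha<1/(w-1)$. There are $C,\eps_0>0$ with the following property. Let $t\le T$, and let $\Psi\in C^1(\R^d\times\R^d)$ satisfy $\|\Psi\|_{C^1}\le1$ and vanish when its first argument is outside $D$. Then
\[
F(m)=\int\E_x[\Psi(x,X_t);\,M_t\le m]\,dx
\]
satisfies $|F(m+\eps)-2F(m)+F(m-\eps)|\le C\eps^{1+\alpha}$ for $|m-m_0|\le b/2$ and $0<\eps\le\eps_0$.
\end{pro}

\subsection{Tools for proving Proposition \ref{tie}}

Take $\zeta\in C_c^\infty(J)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[m_0-3b,m_0+3b]$, and define
\[
U=\sum_{\|\nu\|\le w}c_\nu A_{[\nu]},\qquad c_\nu=\zeta(f)\,\frac{A_{[\nu]}f}{\sum_{\|\nu'\|\le w}(A_{[\nu']}f)^2}.
\]
By \eqref{type} we have $c_\nu\in C_b^\infty$, and $Uf=\zeta(f)$. Let $(\psi_\theta)_{\theta\in\R}$ be the flow of $U$.

\begin{lem}\label{tv}
There is $C_0$ such that, for $\phi$ bounded and measurable, $\theta\in\R$, $h\in(0,1]$ and $s\ge h$,
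\[
\|P_s(\phi\circ\psi_\theta)-P_s\phi\|_\infty\le C_0|\theta|\,h^{-w/2}\|\phi\|_\infty .
\]
\end{lem}

\begin{proof}
This is a total variation bound, so we may take $\phi\in C_c^\infty$. By the semigroup property we may take $s=h$. Since $U\phi=\sum_\nu\big(A_{[\nu]}(c_\nu\phi)-(A_{[\nu]}c_\nu)\phi\big)$, estimate \eqref{ks} gives $\|P_hU\phi\|_\infty\le C_0h^{-w/2}\|\phi\|_\infty$. Now integrate the identity $\frac d{d\theta}P_h(\phi\circ\psi_\theta)=P_hU(\phi\circ\psi_\theta)$.
\end{proof}

\begin{lem}\label{mono}
Let $a\in J_0$, $0<\eta\le b/2$, $0\le s\le2\delta$ and $v(y)=\PP_y(M_s\le a)$. For all $y\in\R^d$,
\begin{equation}\label{mono1}
\PP_y(a-\eta<M_s\le a)\le v(y)-v(\psi_{2\eta}y)+\Oi .
\end{equation}
Consequently, for all $x\in\R^d$ and $u\ge\delta$,
\begin{equation}\label{mono2}
\PP_x(a-\eta<M_{u,u+s}\le a)\le C\delta^{-w/2}\eta+\Oi .
\end{equation}
\end{lem}

\begin{proof}
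Inequality \eqref{mono1} says that $v(\psi_{2\eta}y)\le\PP_y(M_s\le a-\eta)+\Oi$. If $f(y)>a$, the left side is zero because $Uf\ge0$. If $f(y)<a-b$, then $\PP_y(M_s\le a-\eta)=1-\Oi$ by \eqref{flow1}.

In the remaining case, $Uf(\psi_\theta y)=1$ for $0\le\theta\le2\eta$. Use the flow and the notation of Appendix \ref{a:flow}, with $\gamma=1/4$, on a ball of fixed radius centred at $y$ that contains these points. For $r\le2\delta$, \eqref{flow2} gives
\[
\partial_\theta Y_r(\psi_\theta y)=G_r(\psi_\theta y)\cdot U(\psi_\theta y)\ge1-K\|U\|_\infty(2\delta)^{1/4}.
\]
Outside an event of probability $\Oi$ this is at least $\frac12$, and then $M_s(\psi_{2\eta}y)\ge M_s(y)+\eta$. This proves \eqref{mono1}. To get \eqref{mono2}, apply $P_u$ to \eqref{mono1} and use Lemma \ref{tv}.
\end{proof}

The next lemma is the key point. Its right side contains the survival probability as a factor, although that probability may be very small.

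\begin{lem}\label{key}
For $a\in J_0$, $0<\eta\le b/2$, $0<h\le s\le2\delta$ and $x\in\R^d$,
\[
\PP_x(M_s\le a,\ M_{h,s}>a-\eta)\le C\delta^{-1-w/2}\,\frac{\eta}{h^{w/2}}\ \PP_x(M_s\le a)+\Oi .
\]
\end{lem}

\begin{proof}
Let $N=\lceil1/\delta\rceil$ and $h'=h/N$. Let $n\ge1$ be the largest integer such that $2(n-1)\eta C_0h'^{-w/2}\le\frac12$. Then
\begin{equation}\label{n}
1/n\le4C_0\eta\,h'^{-w/2}.
\end{equation}
Define
\[
Q\phi(y)=\E_y[\phi(X_{h'});\,M_{h'}\le a],\qquad \bar\phi=\frac1n\sum_{j=0}^{n-1}\phi\circ\psi_{2j\eta}.
\]
We claim that, for bounded $\phi\ge0$,
\begin{equation}\label{split}
Q\phi\le Q\bar\phi+\tfrac34\|\phi\|_\infty .
\end{equation}
Fix $y$ and let $\pi=\PP_y(M_{h'}>a)$. At the point $y$ we have the two bounds
\begin{align*}
Q\phi-Q\bar\phi&\le Q\phi\le(1-\pi)\|\phi\|_\infty,\\
Q\phi-Q\bar\phi&\le(P_{h'}\phi-P_{h'}\bar\phi)+(P_{h'}-Q)\bar\phi\le(\tfrac12+\pi)\|\phi\|_\infty,
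\end{align*}
the second by Lemma \ref{tv}. Their average is \eqref{split}.

For $0\le i\le N$ put
\[
v_i(y)=\PP_y(M_{s-ih'}\le a),\qquad e_i(y)=\PP_y(M_{s-ih'}\le a,\ M_{h-ih',\,s-ih'}>a-\eta).
\]
The Markov property gives $v_i=Qv_{i+1}$ and $e_i=Qe_{i+1}$. By \eqref{mono1}, $e_i\le v_i-v_i\circ\psi_{2\eta}+\beta$ on $\R^d$, for a number $\beta=\Oi$. The sum that defines $\bar e_i$ therefore telescopes:
\begin{equation}\label{tele}
\bar e_i\le v_i/n+\beta .
\end{equation}
Let $\phi_i=\big(e_i-\frac{N-i}nv_i\big)^+$, so that $0\le\phi_i\le e_i\le1$. By \eqref{split} and \eqref{tele},
\begin{align*}
e_i\le\frac{N-i-1}n\,v_i+Q\phi_{i+1}&\le\frac{N-i-1}n\,v_i+Q\bar e_{i+1}+\frac34\|\phi_{i+1}\|_\infty\\
&\le\frac{N-i}n\,v_i+\beta+\frac34\|\phi_{i+1}\|_\infty .
\end{align*}
Hence $\|\phi_i\|_\infty\le\beta+\frac34\|\phi_{i+1}\|_\infty$, and $\|\phi_0\|_\infty\le4\beta+(3/4)^N=\Oi$. Thus $e_0\le(N/n)v_0+\Oi$, and \eqref{n} finishes the proof.
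\end{proof}

\subsection{Proof of Proposition \ref{tie}}

Cut $[0,t]$ into the blocks $[l\delta,(l+1)\delta]\cap[0,t]$; there are at most $C/\delta$ of them. If $M_t\in I$ and $\tau<\delta$, then $M_\delta\ge f(x)+b$, which has probability $\Oi$. Applying \eqref{mono2} to each of the other blocks gives \eqref{one}.

For \eqref{two}, fix $u=l\delta\le t$ with $l\ge1$, and let $u'=\min(u+2\delta,t)$. Consider the event that $M_t\in I$, that $\tau\in[u,u+\delta)$, and that $Y_s>M_t-\eta$ for some $s\in[\tau+h,t]$.

\medskip\noindent
(a) \emph{Case $s>u'$.} Then $M_{u,u+\delta}\in I$, and on some block of index at least $l+2$ the maximum of $Y$ lies in $(M_{u,u+\delta}-\eta,M_{u,u+\delta}]$. Use the Markov property at time $u+\delta$, apply \eqref{mono2} twice, and sum over the second block. The probability is at most $C\delta^{-w-1}|I|\eta+\Oi$.

\medskip\noindent
(b) \emph{Case $s\le u'$.} Let $\sigma$ be the first time in $[u,u']$ at which $Y$ equals $M_{u,u'}$. Put $t_j=u+jh/2$ and
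\[
E_j=\{M_{u,u'}\in I,\ t_{j-1}<\sigma\le t_j\},\qquad j\ge0 .
\]
These events are disjoint. On the event under study, $\sigma=\tau$. Hence, for some $j$ with $t_{j+1}\le u'$, the event $E_j$ occurs and $M_{t_{j+1},u'}>M_{u,t_j}-\eta$. Now
\[
E_j=\{M_{u,t_j}\in I,\ M_{u,t_j}>M_{u,t_{j-1}}\}\cap\{M_{t_j,u'}\le M_{u,t_j}\},
\]
and the first event on the right is determined at time $t_j$. The Markov property and Lemma \ref{key}, used at the level $M_{u,t_j}\in J_0$ and with $h/2$ in place of $h$, give
\[
\PP_x(E_j,\ M_{t_{j+1},u'}>M_{u,t_j}-\eta)\le C\delta^{-1-w/2}\eta h^{-w/2}\,\PP_x(E_j)+\Oi .
\]
There are at most $2/h$ indices $j$, and $\sum_j\PP_x(E_j)\le\PP_x(M_{u,u'}\in I)$. We may assume that $\eta\le h^{w/2}$, since otherwise \eqref{two} follows from \eqref{one}. By \eqref{mono2}, the probability in case (b) is then at most $C\delta^{-w-1}|I|\eta h^{-w/2}+\Oi/h$.

\medskip
Adding the two cases and summing over $l$ gives \eqref{two}. \qed

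\subsection{Proof of Proposition \ref{second}}

Choose $\gamma\in(\frac14,\frac12)$ and $\kappa\in(0,\frac12)$ such that
\begin{equation}\label{expo}
\frac{4\gamma-1}{w-1}-(w+8)\kappa\ge\alpha .
\end{equation}
Put $\delta=\eps^\kappa$ and $L=1/\delta$. Let $K$ be the variable of Appendix \ref{a:flow} for a ball that contains the $1$-neighbourhood of $D$. Write $M(x)$ and $\tau(x)$ for $M_t$ and $\tau$ along the flow started from $x$. Let
\[
\rho(x)=\Psi(x,X_t(x)),\qquad\chi(u)=(\eps-|u-m|)^+,
\]
and let $\chi'$ be the left derivative of $\chi$. Then
\[
F(m+\eps)-2F(m)+F(m-\eps)=-\E\int\rho(x)\chi'(M(x))\,dx .
\]
The event $\{K>L\}$ contributes $O(\eps^3)$.

\medskip\noindent
{\bf 1. Integration by parts.} Fix a sample with $K\le L$. On the ball, $M$ is $L$-Lipschitz. The function $M-Y_{\tau(x)}$ is nonnegative and vanishes at $x$, so $\nabla M(x)=G_{\tau(x)}(x)$ wherever $M$ is differentiable. By \eqref{flow3}, $|\nabla M|\ge1/L$ almost everywhere on $\{M\in J\}$. Hence the level sets $\{M=a\}$, $a\in J$, are negligible, and $\nabla(\chi\circ M)=\chi'(M)\nabla M$ almost everywhere. Define
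\[
Z(x)=\frac{G_{\tau(x)}(x)}{|G_{\tau(x)}(x)|^2}\,\1_{\{M(x)\in J\}},
\]
so that $|Z|\le L$. Let $Z_\eps$ be the convolution of $Z$ with a standard mollifier supported in $\{|x|\le\eps\}$. Since $\nabla M\cdot Z=1$ almost everywhere on $\{M\in J\}$,
\begin{equation}\label{ibp}
\int\rho\,\chi'(M)\,dx=-\int\chi(M)\operatorname{div}(\rho Z_\eps)\,dx+\int\rho\,\chi'(M)\,\nabla M\cdot(Z-Z_\eps)\,dx .
\end{equation}

Denote by $\langle\cdot\rangle_x$ the average over $x'$ in the ball $\{|x'-x|\le\eps\}$. Then
\[
\eps|\operatorname{div}Z_\eps(x)|+|Z(x)-Z_\eps(x)|\le C\langle|Z(x')-Z(x)|\rangle_x .
\]
Suppose that $x\in D$, $|M(x)-m|\le\eps$ and $|x'-x|\le\eps$. Then both $M(x)$ and $M(x')$ belong to $I=(m-3L\eps,m+3L\eps]$. For small $\eps$, this interval satisfies the assumptions of Proposition \ref{tie}. The identity $\big|v/|v|^2-v'/|v'|^2\big|=|v-v'|/(|v||v'|)$, with \eqref{flow2} and \eqref{flow3}, gives
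\[
|Z(x')-Z(x)|\le L^3\big(\eps+|\tau(x')-\tau(x)|^\gamma\big).
\]
As $|\chi|\le\eps$, $|\rho|\le1$ and $|\nabla\rho|\le CL$, we deduce from \eqref{ibp} that
\begin{equation}\label{path}
\Big|\int\rho\,\chi'(M)\,dx\Big|\le CL^4\int_D\1_{\{|M(x)-m|\le\eps\}}\big\langle\eps+|\tau(x')-\tau(x)|^\gamma\big\rangle_x\,dx .
\end{equation}

\medskip\noindent
{\bf 2. Stability of the time of the maximum.} Fix $x\in D$ and $|x'-x|\le\eps$. For $\eps^2\le h\le T$ let
\[
\mathcal E_h=\{K\le L,\ M(x)\in I,\ M(x')\in I,\ h\le|\tau(x')-\tau(x)|<2h\}.
\]
On this event, suppose that $\tau=\tau(x)<\tau'=\tau(x')$. Since $Y_\tau(x')\le Y_{\tau'}(x')$, \eqref{flow2} gives
\[
M(x)-Y_{\tau'}(x)\le(Y_\tau-Y_{\tau'})(x)-(Y_\tau-Y_{\tau'})(x')\le L\eps(2h)^\gamma<2L\eps h^\gamma .
\]
Thus the path started from $x$ realizes the event in \eqref{two}, with $\eta=2L\eps h^\gamma$. If $\tau'<\tau$, the path started from $x'$ does. Therefore
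\[
\PP(\mathcal E_h)\le CL^{w+4}\eps^2h^{\gamma-w/2}+C\eps^3 .
\]

Put $h_0=\eps^{2/(w-1)}$, so that $h_0\ge\eps^2$ and $\eps\le h_0^\gamma$. Take the expectation of \eqref{path} on $\{K\le L\}$. Use \eqref{one} for the term $\eps$ and for the part where $|\tau(x')-\tau(x)|<h_0$. Use the events $\mathcal E_h$ with $h=2^ih_0\le T$, $i\ge0$, for the rest. Since $2\gamma<w/2$, the sum of the $h^{2\gamma-w/2}$ is at most $Ch_0^{2\gamma-w/2}$. We obtain
\[
|F(m+\eps)-2F(m)+F(m-\eps)|\le CL^{w+8}\big(\eps h_0^\gamma+\eps^2h_0^{2\gamma-w/2}+\eps^3\big)\le CL^{w+8}\eps\,h_0^{2\gamma-1/2}.
\]
By \eqref{expo}, this is at most $C\eps^{1+\alpha}$. \qed

\subsection{End of proof of Theorem \ref{main}}\label{s:end}

Let $m\in J_0$ and $g\in C_b^\infty$. The functions $u_n^m$ of \eqref{fk} are uniformly bounded solutions of $\partial_tu=\LL u$ on $(0,T)\times D$, and $\partial_t-\LL$ is hypoelliptic. By \eqref{apriori}, their pointwise limit
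\begin{equation}\label{um}
u^m(t,x_0)=\E_{x_0}[g(X_t);\,M_t\le m]
\end{equation}
is a smooth solution of the same equation. If $g\in C_c^\infty(D)$, It\^o's formula stopped at $\inf\{s:Y_s>m\}$ also gives
\[
u^m(t,x_0)=g(x_0)+\int_0^t\E_{x_0}[\LL g(X_s);\,M_s\le m]\,ds .
\]
So the measure $dt\,dx_0\,\PP_{x_0}(X_t\in dx,\,M_t\le m)$ solves both Kolmogorov equations on $O=(0,T)\times D\times D$. It is therefore annihilated by
\[
\mathcal P=\LL_{x_0}+\LL_x^*-2\partial_t .
\]
Up to a term of order zero, $\LL^*=\frac12\sum_jA_j^2-A_0+\sum_j(\operatorname{div}A_j)A_j$. At each point, the brackets of the fields of $\mathcal P$ thus span all the $A_{[\nu]}$ in the variable $x_0$, all the $A_{[\nu]}$ in the variable $x$, and $\partial_t$. Hence $\mathcal P$ is hypoelliptic, and the measure has a smooth density $q(t,x_0,x;m)$. Since \eqref{um} is continuous, we have, for \emph{every} $(t,x_0)\in(0,T)\times D$,
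\begin{equation}\label{q}
\PP_{x_0}(X_t\in dx,\,M_t\le m)=q(t,x_0,x;m)\,dx\qquad\text{on }D .
\end{equation}

The second differences of $q$ in $m$ are also annihilated by $\mathcal P$. Proposition \ref{second}, integrated in $t$, bounds them against $C^1$ test functions. Let $O_1\subset O$ be a closed ball and let $n\ge0$. By \eqref{apriori}, the map $m\mapsto q(\cdot\,;m)\in C^n(O_1)$ is bounded near $m_0$, and its second differences are $O(\eps^{1+\alpha})$. By Appendix \ref{a:hypo}(c), it is of class $C^{1,\alpha}$. In view of \eqref{q}, $p_V=\partial_mq$ is the required density.

For $p_M$, apply the same argument to \eqref{um} with $g=1$, using the operator $\partial_t-\LL$ and functions $\Psi$ that do not depend on their second argument. As $T$, $m_0$ and $D$ were arbitrary, the theorem is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take two concentric open balls $\mathcal B\Subset\mathcal B'$ containing $\{f\le m_0+1\}$. Multiply $A_0,\dots,A_k$ by a compactly supported smooth function equal to $1$ on $\mathcal B'$. Add $d$ diffusion fields $\chi\partial_i$, where $\chi$ is smooth, zero on $\mathcal B$ and equal to $1$ outside $\mathcal B'$. Modify $f$ outside $\mathcal B$ so that it stays above $m_0+1$ and is constant near infinity. The law of $V_t$ on $\{M_t\le m_0+1\}$ is unchanged. By compactness, Hypothesis \ref{H} now holds, and so does \eqref{type} on a small interval around $m_0$.
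\end{proof}

\section{Case $w\ge3$: proof of Theorem \ref{sharp}}\label{s:sharp}

We build a diffusion that, with positive probability, reaches its maximum exactly at a point where a bracket of weight $w$ is needed. The path is very flat there, and a convexity argument turns this flatness into a singularity of the law.

\subsection{The example}

In the coordinates $(y,\xi,z)$ of $\R^3$, take
\[
A_0=-\sin^{w-2}\xi\ \partial_y,\qquad A_1=\partial_\xi,\qquad A_2=\partial_z .
\]
Let $\varphi(\xi)=(2+\cos\xi)\sin^2\xi$. Choose $\iota\in C_b^\infty(\R)$ with $0\le\iota'\le1$ and $\iota(u)=u$ on $[-5,5]$. Put $H(u,z)=u+\frac12\iota(u)\sin z$, and change coordinates to
\[
x=\big(H(y-\varphi(\xi),z),\ \xi,\ z\big).
\]
Since $\frac12\le\partial_uH\le\frac32$, this is a diffeomorphism. Its derivatives of positive order are bounded, as are those of its inverse. In the coordinates $x$, the fields therefore belong to $C_b^\infty$.

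The nonzero brackets of length at least two are $\pm(\sin^{w-2})^{(i)}(\xi)\,\partial_y$ with $i\ge1$, and they have weight $i+2$. Hypothesis \ref{H} follows by periodicity. The periodic function
\[
|\varphi'|+\sum_{i=1}^{w-2}\big|(\sin^{w-2})^{(i)}\big|
\]
never vanishes: use $i=w-2$ where $\sin\xi=0$, use $\varphi'$ where $\cos\xi=0$, and use $i=1$ elsewhere. So $f=x^1$ has type at most $w$. At the origin, $A_{[\nu]}f=0$ whenever $\|\nu\|<w$. This proves (i).

Start from $(y,\pi/2,0)$ with $0<y<\frac14$, that is, from $x_0=(y-2,\pi/2,0)$. Put
\[
\xi_s=\frac\pi2+W_s^1,\qquad\II(s,s')=\int_s^{s'}\sin^{w-2}\xi_r\,dr,\qquad S_s=-\II(0,s)-\varphi(\xi_s),\qquad c_s=\frac1{1+\frac12\sin W_s^2}.
\]
For $s\le1$ we have $|S_s|\le4$, so the diffusion is $X_s^y=((y+S_s)/c_s,\ \xi_s,\ W_s^2)$. Consequently
\begin{equation}\label{N}
\{M_1\le m\}=\{y\le-N(m)\},\qquad\text{where }N(m)=\max_{s\le1}(S_s-mc_s).
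\end{equation}
The random function $N$ is convex and $2$-Lipschitz, and it does not depend on $y$.

\subsection{The maximum is attained at a zero of $\xi$}

\begin{lem}\label{zero}
Let $I\subset(0,\frac14)$ be a nonempty open interval. With positive probability, the maximum of $S$ on $[0,1]$ is attained at a time $\tau\in(0,1)$ such that $\xi_\tau=0$, and moreover
\[
-S_\tau\in I,\qquad\xi_1\in(1,2),\qquad S_1\le S_\tau-\tfrac12 .
\]
\end{lem}

\begin{proof}
Fix $\theta\in I$ and a small $r>0$. Let $r_i=2^{-i}r$, and let $T_a$ be the hitting time of $a$ by $\xi$. Consider the following events.
\begin{itemize}
\item[$E_1$:] $|\xi-\pi/2|\le r$ on $[0,\theta]$, $\ T_r\le\theta+r^3$, and $\xi\le2$ on $[0,T_r]$.
\item[$E_2$:] for all $i\ge0$, $\ T_0-T_{r_i}\le r_i^{3/2}$ and $\xi\le r_i^{3/4}$ on $[T_{r_i},T_0]$.
\item[$E_3$:] $-r<\xi<3$ on $[T_0,1]$, and $\xi_1\in(1,2)$.
\end{itemize}
The event $E_1$ has positive probability. By the strong Markov property, $E_2$ is independent of $E_1$. By the reflection principle and the gambler's ruin formula, it fails with probability at most $2\sum_ir_i^{1/4}<1$. On $E_1\cap E_2$ we have $T_0\le\frac12$, so $E_3$ has positive conditional probability. We work on $E_1\cap E_2\cap E_3$.

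For $s<T_0$ we have $S_{T_0}-S_s=\varphi(\xi_s)-\II(s,T_0)$. Since $\varphi\ge\sin^2$ and $w\ge3$, this is at least
\[
\cos^2r-\tfrac12\ \text{ on }[0,\theta],\qquad \tfrac14r^2-r^3-r^{9/4}\ \text{ on }[\theta,T_r],\qquad\tfrac1{16}r_i^2-r_i^{9/4}\ \text{ on }[T_{r_i},T_{r_{i+1}}].
\]
All these numbers are positive when $r$ is small.

After $T_0$, the function $\II(0,\cdot)$ is monotone on each excursion interval of $\xi$ away from $0$. As $\varphi\ge0=\varphi(0)$, the maximum of $S$ over a complete excursion is attained at an endpoint. On the last, incomplete excursion $[s_0,1]$, $\II(0,\cdot)$ increases, so $S_s\le S_{s_0}-\varphi(\xi_s)$. Hence $S$ attains its maximum at a zero $\tau$ of $\xi$, and $S_1\le S_\tau-\frac12$. Finally, $0\le S_\tau-S_{T_0}\le r$ and $-S_{T_0}=\theta+O(r)$, so $-S_\tau\in I$ for small $r$.
\end{proof}

Denote the event of Lemma \ref{zero} by $\Omega_I$; it depends only on $W^1$. Put
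\[
\Gamma(m)=N(m)+N(-m)-2N(0).
\]
By convexity, $\Gamma$ is nonnegative and nondecreasing on $[0,\infty)$.

\begin{lem}\label{flat}
Let $\alpha>1/(w-1)$. Almost surely on $\Omega_I$, $\ \limsup_{m\downarrow0}m^{-1-\alpha}\Gamma(m)=\infty$.
\end{lem}

\begin{proof}
Test one of the maxima $N(\pm m)$ at time $s$ and the other at time $\tau$. For $m>0$ and $s\le1$, this gives
\begin{equation}\label{gain}
\Gamma(m)\ge m|c_s-c_\tau|-(S_\tau-S_s).
\end{equation}
Choose $\beta$ with $\frac1{2\alpha}<\beta<\frac{w-1}2$, and then $\kappa\in(0,\frac12)$ so small that
\begin{equation}\label{beta}
\beta+\tfrac12+\kappa<\min\big(\beta(1+\alpha),\ \tfrac w2-w\kappa\big).
\end{equation}
The zero set of $\xi$ has no isolated point. So there are zeros $s_n\in[0,1]$ with $0<h_n=|s_n-\tau|\to0$, and $\tau$ and the $s_n$ can be chosen as measurable functions of $W^1$. Since $\xi$ is H\"older continuous of order $\frac12-\kappa$ and vanishes at $\tau$ and $s_n$,
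\[
S_\tau-S_{s_n}=|\II(\tau,s_n)|=O\big(h_n^{w/2-w\kappa}\big).
\]

Now condition on $W^1$. The probability that $|W^2_{s_n}-W^2_\tau|\ge h_n^{1/2+\kappa}$ tends to one, so this happens infinitely often almost surely. Also $\cos W_\tau^2\ne0$ almost surely. Along a subsequence, $|c_{s_n}-c_\tau|$ is therefore at least a positive random multiple of $h_n^{1/2+\kappa}$. Take $s=s_n$ and $m=h_n^\beta$ in \eqref{gain}, and use \eqref{beta}.
\end{proof}

\subsection{End of proof of Theorem \ref{sharp}}

Let $g$ be either the constant $1$, or a fixed nonnegative function in $C_c^\infty(\{x^1<0\})$ that is positive on $[-12,-\frac14]\times[1,2]\times[-1,1]$. Put $F_y(m)=\E[g(X_1^y);\,M_1\le m]$. By Section \ref{s:end}, $F_y(m)$ is continuous in $y\in(0,\frac14)$ when $|m|\le1$. For $\frac1{w-1}<\alpha<1$ and $n\ge1$, the set
\[
\mathcal C_{\alpha,n}=\big\{y:\ |F_y(m)-2F_y(0)+F_y(-m)|\le nm^{1+\alpha}\text{ for all }m\in(0,1]\big\}
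\]
is thus closed in $(0,\frac14)$. We show that its interior is empty.

Otherwise, take a smooth compactly supported $\rho\ge0$ that vanishes outside $\mathcal C_{\alpha,n}$ and is positive on an open interval $I$. The random function $R(u)=\int_{-\infty}^u\rho(y)g(X_1^y)\,dy$ satisfies $R'\ge0$, and $|R''|$ is bounded by a constant. By \eqref{N}, $\int\rho(y)F_y(m)\,dy=\E R(-N(m))$. Taylor's formula at $-N(0)$ gives
\[
\E\big[R'(-N(0))\,\Gamma(m)\big]=\int\rho(y)\big(2F_y(0)-F_y(m)-F_y(-m)\big)\,dy+O(m^2)\le Cm^{1+\alpha}.
\]
Let $\frac1{w-1}<\alpha'<\alpha$. Multiply by $m^{-1-\alpha'}$ and sum over $m=2^{-i}$. Since $\Gamma$ is nonnegative and monotone, we find that $\Gamma(m)=O(m^{1+\alpha'})$ almost surely on $\{R'(-N(0))>0\}$.

This event contains $\Omega_I\cap\{|W_1^2|\le1\}$. Indeed, there $y=-N(0)=-S_\tau$ lies in $I$, and $(y+S_1)/c_1\in[-12,-\frac14]$. So it has positive probability, which contradicts Lemma \ref{flat}.

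By Baire's theorem, some $y\in(0,\frac14)$ belongs to none of the sets $\mathcal C_{\alpha,n}$ with $\alpha$ rational, for either choice of $g$. For this $y$, the bound $|F_y'(m)-F_y'(0)|=O(|m|^\alpha)$ fails for every $\alpha>1/(w-1)$. Near $0$, $F_y'$ equals $p_M$ in the first case and $\int gp_V\,dx$ in the second. This proves (ii) and (iii). \qed

\section{Case $w=1$: proof of Theorem \ref{nc}}\label{s:nc}

Theorem \ref{main} applies with $w=2$, so $q$ is defined by \eqref{q} and $p_V=\partial_mq$. We use the classical reduction of the normal coordinate to a Brownian motion (compare \cite{BKS,Cat}), and move the level together with the starting point.

\medskip\noindent
{\bf 1. Reduction.} Define
\[
\hat A_*=\frac{(\Sigma^{i1})_{i\le d}}{\Sigma^{11}},\qquad\hat A_j=\frac{A_j-A_j^1\hat A_*}{\sqrt{\Sigma^{11}}},\qquad\hat B=\frac B{\Sigma^{11}} .
\]
Then $\hat A_*^1=1$, $\hat A_j^1=0$ and $\hat A_*\hat A_*^t+\sum_j\hat A_j\hat A_j^t=\Sigma/\Sigma^{11}$. Let $\beta$ be a real Brownian motion independent of $W$, with running maximum $\beta^*$. Let $\hat X_s(x_0)$ be the flow of
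\[
d\hat X=\hat A_*(\hat X)\,d\beta+\sum_j\hat A_j(\hat X)\,dW^j+(\hat B-\hat B^1\hat A_*)(\hat X)\,ds .
\]
Its first component is $x_0^1+\beta_s$; call the other components $\hat X'_s$. Put
\[
\Theta_s=\int_0^s\frac{du}{\Sigma^{11}(\hat X_u)},\qquad\Lambda_s=\frac1{\Sigma^{11}(\hat X_s)}\exp\Big(\int_0^s\hat B^1(\hat X_u)\,d\beta_u-\frac12\int_0^s\hat B^1(\hat X_u)^2\,du\Big).
\]
After the Girsanov change of measure, $\hat X$ has generator $\LL/\Sigma^{11}$, and the clock $\Theta$ turns it into $X$. So for every measurable $\Psi\ge0$,
\begin{equation}\label{tc}
\int_0^\infty\E_{x_0}\Psi(t,M_t,X_t)\,dt=\int_0^\infty\E\big[\Lambda_s\,\Psi(\Theta_s,x_0^1+\beta_s^*,\hat X_s)\big]\,ds .
\end{equation}

\medskip\noindent
{\bf 2. Derivatives tangent to the diagonal.} Fix $0<t_1<t_2$ and $a_1<a_2$. Let $\phi(t,m,\tilde x,r)$ be a $C_b^\infty$ function that vanishes unless $(t,m)\in[t_1,t_2]\times[a_1,a_2]$. For $t_0<t_1$ and $x_0^1<a_1$, set
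\[
u_\phi(t_0,x_0)=\int_\R\int_0^\infty\E_{x_0}\big[\phi(t_0+t,m,\tilde X_t,m-X_t^1);\,M_t\le m\big]\,dt\,dm .
\]
By Section \ref{s:end}, $u_\phi$ is a smooth solution of $(\partial_{t_0}+\LL)u=0$. By \eqref{tc} and the substitution $m=x_0^1+l$,
\[
u_\phi(t_0,x_0)=\int_0^\infty\!\!\int_0^\infty\E\big[\Lambda_s(x_0)\,\phi\big(\Xi(t_0,x_0),\,l-\beta_s\big);\ \beta_s^*\le l\big]\,ds\,dl,
\]
where $\Xi(t_0,x_0)=(t_0+\Theta_s(x_0),\,x_0^1+l,\,\hat X'_s(x_0))$.

Neither the event $\{\beta^*_s\le l\}$ nor the last argument of $\phi$ depends on $(t_0,x_0)$. Up to a translation, $\Xi$ is the flow of an equation with $C_b^\infty$ coefficients. Hence $(D\Xi)^{-1}$, $\Lambda_s$ and all their derivatives have moments of every order, locally uniformly. When $(t_0,x_0)$ stays in a compact set, only bounded values of $s$ and $l$ contribute.

Let $\partial$ be a derivative of order $N$ in $(t,m,\tilde x)$. The chain rule and $N$ integrations by parts in $(t_0,x_0)$ give
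\[
\Big|\int\rho\,u_{\partial\phi}\,dt_0\,dx_0\Big|\le C\|\rho\|_{C^N}\|\phi\|_\infty
\]
for test functions $\rho$ supported in a fixed compact set. By \eqref{apriori}, every derivative of $x_0\mapsto u_{\partial\phi}(0,x_0)$ is locally bounded by $C\|\phi\|_\infty$.

First take $\phi=\phi(t,m)$. All the derivatives of the continuous function $(t,x_0,m)\mapsto\PP_{x_0}(M_t\le m)$ are then measures. So this function is smooth, and so is $p_M$.

For general $\phi$, we have $u_\phi(0,x_0)=\int_{\{r>0\}}\phi\,\hat q$, where $\hat q=q(t,x_0,(m-r,\tilde x);m)$. Hence every derivative of $\hat q$ in $(t,x_0,m,\tilde x)$ is a measure, locally finite up to $r=0$. In these variables, $\partial_tq=\LL^*q$ is a second order equation in which $\partial_r^2$ has the coefficient $\frac12\Sigma^{11}>0$. By Appendix \ref{a:hypo}(b), $\hat q$ is smooth on $\{r\ge0\}$. Thus $q$ and $p_V$ are smooth up to the diagonal, and $\partial_tp_V=\LL^*p_V$.

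\medskip\noindent
{\bf 3. The boundary condition.} For small $\eps$, apply It\^o's formula to $((X^1-m+\eps)^+)^2$, stopped when $X^1$ first exceeds $m$. This gives
\[
\int_0^t\int_{\{m-\eps<x^1<m\}}\big(\Sigma^{11}-2\eps\|B\|_\infty\big)\,q\,dx\,ds\le\eps^2 .
\]
Dividing by $\eps$ and letting $\eps\to0$ shows that $q=0$ on the diagonal. The operators $\partial_t$, $\partial_m+\partial_1$ and $\partial_i$, $i\ge2$, are tangent to the diagonal. On it we therefore have, for any smooth $c(x)$ and $i\ge2$,
\[
\partial_1(cq)=-cp_V,\qquad\partial^2_{1i}(cq)=-\partial_i(cp_V),\qquad\partial_{11}^2(cq)=-2\partial_1(cp_V)-c\,\partial_mp_V .
\]
Inserting these identities in $0=\partial_tq=\frac12\sum\partial^2_{ij}(\Sigma^{ij}q)-\sum\partial_i(B^iq)$ gives \eqref{bc}. \qed

\section{Proof of Theorem \ref{pde}}\label{s:pde}

(i) The measure $dM_s$ is carried by $\{s:M_s=X_s^1\}$ and does not charge $\{s:M_s=x_0^1\}$. This gives the first assertion.

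Let $(\ell_s^r)$ be the local times of the nonnegative semimartingale $R=M-X^1$, continuous in $s$ and right-continuous in $r$ \cite[Chapter VI]{RY}. By the occupation formula,
\begin{equation}\label{occ}
\int_0^\infty\1_{\{R_s=0\}}\Sigma^{11}(X_s)\,ds=0 .
\end{equation}
Tanaka's formula for $R=R^+$ gives $\frac12d\ell^0=\1_{\{R=0\}}dR$. The martingale part vanishes by \eqref{occ}, so
\begin{equation}\label{dM}
dM_s=\tfrac12\,d\ell_s^0+\1_{\{R_s=0\}}B^1(X_s)\,ds .
\end{equation}
The occupation formula and Theorem \ref{main} also give, for almost every $r>0$,
\[
\E\int_0^\infty\Psi(s,X_s)\,d\ell_s^r=\iint\Psi(s,x)\Sigma^{11}(x)p_V(x^1+r,x;s,x_0)\,dx\,ds .
\]
The right side is continuous on $(0,\infty)$ by Theorem \ref{main}. The left side is right-continuous on $[0,\infty)$, since Tanaka's formula gives $\sup_r\E[(\ell_t^r)^2]<\infty$. So the equality holds for every $r>0$. Let $r\downarrow0$ and use \eqref{dM} to obtain \eqref{flux}. Since $X_s$ has a density, \eqref{occ} also proves the first assertion of Remark \ref{rem}.

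\medskip
(ii) Taking $F=\arctan m$ in \eqref{fp} shows that $\lambda'$ charges no set $\{t\}\times\R^d$. By Riemann sums, \eqref{fp} extends in the usual way to time-dependent test functions in $C_b^\infty$.

Fix $t>0$, a nonnegative $g\in C_b^\infty$, and $a_1<a_2$. Let $\phi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,a_1]$ and to $0$ on $[a_2,\infty)$. Use the test function $\phi(m)u_n^a(t-s,x)$, with $u_n^a$ as in \eqref{fk}:
\begin{align*}
\int\phi(m)g(x)\,d\mu_t'={}&\phi(x_0^1)u_n^a(t,x_0)+n\int_0^t\!\!\int\phi(m)\vartheta(x^1-a)u_n^a(t-s,x)\,d\mu_s'\,ds\\
&+\int_{(0,t)\times\R^d}\phi'(x^1)u_n^a(t-s,x)\,d\lambda' .
\end{align*}
For $a=a_2$, the second term on the right is zero, because $x^1\le m$ on the support of $\mu'_s$. The third is nonpositive. For $a<a_1$, the second term is nonnegative. The third tends to zero as $n\to\infty$, by dominated convergence, because $x^1>a$ on the support of $\phi'$. Letting $n\to\infty$, and then $a\uparrow a_1$ in the second case, we get
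\[
\E[g(X_t);\,M_t<a_1]\le\int\phi(m)g(x)\,d\mu_t'\le\E[g(X_t);\,M_t\le a_2].
\]
Let $a_1$ and $a_2$ decrease to a common limit. This shows that $\mu_t'=\mu_t$. The test functions $F(m,x)=\sin(m-x^1)g(x)$ then give $\lambda'=\lambda$. \qed

\section{Conclusion}

Under H\"ormander's condition, the joint law of a diffusion and its running maximum has a continuous density away from the starting level and the diagonal, and it is characterized by \eqref{fp}. Its regularity in the level is governed by the type $w$: it is $C^\infty$ for $w=1$, and the critical H\"older exponent is $1/(w-1)$ for every $w\ge3$. Two questions are not settled here. We do not know whether the order $1/(w-1)$ itself is always attained. For $w=2$ we obtain every order less than one, but we do not know whether the density is always differentiable.

\appendix
\section{Tools}

\subsection{Stochastic flows}\label{a:flow}

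Equation \eqref{sde} generates a flow of smooth diffeomorphisms $x\mapsto X_s(x)$ \cite[Chapter 4]{Kun}. Put $Y_s(x)=f(X_s(x))$ and $G_s(x)=\nabla_xY_s(x)$. Fix $T>0$, $\gamma<\frac12$ and a ball. There is a random variable $K\ge1$ such that, for $x,x'$ in the ball and $s,s'\le\max(T,1)$,
\begin{gather}
|X_s(x)-x|\le Ks^\gamma,\qquad|DX_s(x)|+|(DX_s(x))^{-1}|+|G_s(x)|\le K,\label{flow1}\\
|G_s(x)-G_{s'}(x')|\le K\big(|x-x'|+|s-s'|^\gamma\big),\label{flow2}\\
|G_s(x)|\ge1/K\quad\text{if }Y_s(x)\in J.\label{flow3}
\end{gather}
All the moments of $K$ are finite, with bounds that depend on the radius of the ball but not on its centre. Estimates \eqref{flow1} and \eqref{flow2} come from the moment bounds for the flow and Kolmogorov's criterion. Estimate \eqref{flow3} follows from \eqref{flow1} after enlarging $K$, because \eqref{type} bounds $|\nabla f|$ from below on $f^{-1}(J)$.

Let $\vartheta\in C_b^\infty(\R)$ be zero on $(-\infty,0]$ and positive on $(0,\infty)$. For $g\in C_b^\infty$, the function
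\begin{equation}\label{fk}
u_n^m(t,x)=\E_x\Big[g(X_t)\exp\Big(-n\int_0^t\vartheta(f(X_s)-m)\,ds\Big)\Big]
\end{equation}
belongs to $C_b^\infty([0,T]\times\R^d)$. By the Feynman--Kac formula, it solves $\partial_tu=\LL u-n\vartheta(f-m)u$. For $t>0$ it converges boundedly to $\E_x[g(X_t);\,M_t\le m]$ as $n\to\infty$.

\subsection{The Kusuoka--Stroock estimate}

Under Hypothesis \ref{H}, every $A_{[\nu]}$ is a combination, with $C_b^\infty$ coefficients, of the brackets of weight at most $w_0$. This is the condition (UFG) of \cite{Kus}. Theorem 2 of that paper, which extends \cite{KS}, gives for each word $\nu$ a constant $C$ such that
\begin{equation}\label{ks}
\|P_t(A_{[\nu]}\phi)\|_\infty\le Ct^{-\|\nu\|/2}\|\phi\|_\infty,\qquad0<t\le1,\quad\phi\in C_c^\infty(\R^d).
\end{equation}

\subsection{Regularity theorems}\label{a:hypo}

(a) Let $\mathcal P=\sum_jZ_j^2+Z_0+c$ have smooth real coefficients on an open set $O$. If the Lie algebra generated by $Z_0,Z_1,\dots$ has full rank everywhere, then $\mathcal P$ is hypoelliptic \cite{Hor67}. Given $n,N\ge0$ and a compact set $O_1\subset O$, there are then a compact set $O_2\subset O$ and a constant $C$ such that every solution of $\mathcal Pu=0$ satisfies
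\begin{equation}\label{apriori}
\|u\|_{C^n(O_1)}\le C\sup\big\{|\langle u,\Psi\rangle|:\ \operatorname{supp}\Psi\subset O_2,\ \|\Psi\|_{C^N}\le1\big\}.
\end{equation}
Indeed, the seminorms on the right make the space of solutions a Fr\'echet space, and its inclusion in $C^\infty(O)$ has a closed graph.

\medskip
(b) Let $u(z,r)$ solve, for $r>0$, a homogeneous linear equation of order two whose coefficients are smooth up to $r=0$. Assume that the coefficient of $\partial_r^2$ does not vanish. If $u$ and all its derivatives in $z$ are measures that are locally finite up to $r=0$, then $u$ is smooth on $\{r\ge0\}$. This is partial hypoellipticity \cite[Theorem B.2.9]{Hor85}; it applies because these derivatives all lie locally in one Sobolev space of negative order.

\medskip
(c) Let $0<\alpha<1$. A bounded function on an open interval whose second differences are $O(\eps^{1+\alpha})$, uniformly, is of class $C^{1,\alpha}$ on compact subintervals. Its norm there is controlled by these two bounds \cite[Chapter V, \S4]{Ste}. Composing with linear forms extends this to functions with values in a Banach space.

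\end{document}
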